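\documentclass[11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\OT}{OT}
\DeclareMathOperator*{\essinf}{ess\,inf}
\numberwithin{equation}{section}

\begin{document}

\title[Convergence of Potentials for Measurable Costs]{Entropic Optimal Transport:\\Convergence of Potentials for Measurable Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Schr\"odinger potentials of entropic optimal transport are compact in probability as the regularization vanishes, for every nonnegative Borel cost for which they are well defined. Neither continuity nor integrability is required, and the cost may take the value~$+\infty$. The cluster points are Kantorovich potentials for an explicit envelope of the cost. If the entropic problem has finite value, a maximal inequality upgrades convergence in probability to almost sure convergence, without passing to a subsequence. If the cost is integrable, the potentials are dominated and compactness holds strongly in~$L^1$.
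\end{abstract}

\keywords{Optimal Transport; Entropic Regularization; Schr\"odinger potentials}
\subjclass[2010]{90C25; 49N05}

\maketitle

\section{Introduction and Main Results}

Fix two Polish probability spaces $(\X,\mu)$ and $(\Y,\nu)$. We write $P=\mu\otimes\nu$ for their product and $\Pi(\mu,\nu)$ for the set of couplings. For a Borel cost $c:\X\times\Y\to[0,\infty]$ and $\eps>0$, the entropic and the classical transport problems have the values
\[
 I_\eps:=\inf_{\pi\in\Pi(\mu,\nu)}\int c\,d\pi+\eps H(\pi|P),\qquad
 \OT(c):=\inf_{\pi\in\Pi(\mu,\nu)}\int c\,d\pi,
\]
where $H$ is the relative entropy. Put $(f\oplus g)(x,y)=f(x)+g(y)$. Two real-valued Borel functions $f_\eps,g_\eps$ are \emph{Schr\"odinger potentials} if
\begin{equation}\label{eq:density}
 d\pi_\eps:=\exp\Big(\frac{f_\eps\oplus g_\eps-c}{\eps}\Big)\,dP
\end{equation}
defines a coupling. When $I_\eps<\infty$, this coupling attains $I_\eps$.

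Nutz and Wiesel \cite[Theorem~1.1]{NW22} showed that if $c$ is continuous and $P$-integrable, then the potentials are strongly compact in $L^1$ as $\eps\to0$, and their cluster points are Kantorovich potentials. Our aim is to find out what becomes of this theorem without the two hypotheses, and how strong the convergence really is.

The only standing assumption concerns the set $E=\{c<\infty\}$:
\begin{itemize}
\item[(H1)] some $\gamma\in\Pi(\mu,\nu)$ is equivalent to $P(\,\cdot\cap E)$;
\item[(H2)] if $u,v$ are real Borel functions and $u(x)=v(y)$ $P$-a.e.\ on $E$, then $u$ is $\mu$-a.s.\ constant.
\end{itemize}
Both conditions are automatic if $c<\infty$ $P$-a.e. In general, they are needed just to pose the question. If potentials exist for one $\eps$, then (H1) holds with $\gamma=\pi_\eps$. If they are unique up to an additive constant, then (H2) holds, since $(f_\eps+u,g_\eps-v)$ are potentials as well. Conversely, (H1) and (H2) give existence and uniqueness for all~$\eps$ (Lemma~\ref{le:fixed}). As the potentials need not be integrable, we follow \cite{NW23} and call a pair $(f,g)$ \emph{normalized} if $\int\arctan f\,d\mu=0$. From now on $(f_\eps,g_\eps)$ is normalized, and we use the versions that satisfy
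\begin{equation}\label{eq:schr}
 f_\eps(x)=-\eps\log\int e^{\frac{g_\eps(y)-c(x,y)}{\eps}}\,\nu(dy),\qquad
 g_\eps(y)=-\eps\log\int e^{\frac{f_\eps(x)-c(x,y)}{\eps}}\,\mu(dx)
\end{equation}
at every point. These versions may be infinite on nullsets.

Since \eqref{eq:density} does not see $P$-nullsets, the limit cannot in general be the transport problem for $c$ itself. To describe it, we say that a property holds \emph{quasi-everywhere} (q.e.) if it holds on $\X'\times\Y'$ for some sets with $\mu(\X')=\nu(\Y')=1$. Such a property holds a.s.\ under every coupling. The \emph{envelope} of $c$ is
\begin{equation}\label{eq:envelope}
 \hat c:=\sup\big\{r\1_{A\times B}:\ r\in\Q_+,\ A,B\text{ Borel},\ r\1_{A\times B}\le c\ \ P\text{-a.e.}\big\}.
\end{equation}
Here the supremum is the pointwise supremum of a countable subfamily that dominates each member of the family q.e.; see Lemma~\ref{le:envelope}. For continuous costs, $\hat c=c$ q.e. A normalized pair $(f,g)$ of real Borel functions is a pair of \emph{Kantorovich potentials} if
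\[
 f\oplus g\le\hat c\quad\text{q.e.}\qquad\text{and}\qquad f\oplus g=\hat c\quad\pi\text{-a.s.\ for some }\pi\in\Pi(\mu,\nu).
\]
This is the usual definition by complementary slackness, for the cost $\hat c$.

\begin{theorem}\label{thm:1}
Let $c:\X\times\Y\to[0,\infty]$ be Borel and satisfy \textup{(H1), (H2)}.
\begin{itemize}
\item[(a)] Every sequence $\eps_n\to0$ has a subsequence along which $f_{\eps_n}$ converges in $\mu$-probability and $g_{\eps_n}$ converges in $\nu$-probability.
\item[(b)] Every such limit $(f,g)$ is a pair of Kantorovich potentials. Moreover, $f\oplus g=\hat c$ $\pi$-a.s.\ for every weak cluster point $\pi$ of $(\pi_\eps)$ as $\eps\to0$.
\end{itemize}
In particular, the whole family converges if the Kantorovich potentials are unique.
\end{theorem}

The theorem covers, for instance, the quadratic cost on $\R^d$ with no moment conditions on the marginals. It cannot be extended by relaxing $c\ge0$, except trivially. Indeed, if $c$ takes values in $(-\infty,\infty]$, then any cluster point satisfies $f\oplus g\le c$ a.e.\ by \eqref{eq:tails} below, and subtracting such a separable lower bound makes the cost nonnegative.

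The second result applies as soon as the entropic problem has a finite value.

\begin{theorem}\label{thm:2}
In the setting of Theorem~\ref{thm:1}, suppose that $I_1<\infty$.
\begin{itemize}
\item[(a)] Let $T\subset(0,1]$ be any set accumulating at $0$. If $f_\eps\to f$ and $g_\eps\to g$ in probability as $\eps\to0$ in $T$, then $f_\eps\to f$ $\mu$-a.s.\ and $g_\eps\to g$ $\nu$-a.s.\ as $\eps\to0$ in $T$.
\item[(b)] Every weak cluster point of $(\pi_\eps)$ as $\eps\to0$ is an optimal transport for $\hat c$, and
\[
 \lim_{\eps\to0}I_\eps=\OT(\hat c)=\max\big\{\OT(c'):\ c'\ge0\text{ Borel},\ c'=c\ \ P\text{-a.e.}\big\}.
\]
\end{itemize}
\end{theorem}

For convergence in $L^1$ we use a condition that is familiar from the classical duality theory (cf.\ \cite[Section~6.1]{AGS}) and weaker than $c\in L^1(P)$:
\begin{equation}\label{eq:int}
 \mu\{x:\ c(x,\cdot)\in L^1(\nu)\}>0\qquad\text{and}\qquad\nu\{y:\ c(\cdot,y)\in L^1(\mu)\}>0.
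\end{equation}

\begin{theorem}\label{thm:3}
Let \textup{(H1), (H2)} and \eqref{eq:int} hold; this includes every nonnegative Borel cost in $L^1(P)$. Then $I_1<\infty$, and there are $F\in L^1(\mu)$ and $G\in L^1(\nu)$ with
\[
 |f_\eps|\le F,\qquad |g_\eps|\le G\qquad\text{for all }\eps\in(0,1].
\]
Hence the convergence in Theorem~\ref{thm:1} holds a.s.\ and in $L^1$. The Kantorovich potentials are precisely the normalized maximizers of
\begin{equation}\label{eq:dual}
 \sup\Big\{\int u\,d\mu+\int v\,d\nu:\ u\in L^1(\mu),\ v\in L^1(\nu),\ u\oplus v\le c\ \ P\text{-a.e.}\Big\}.
\end{equation}
If they are unique, $(f_\eps,g_\eps)$ converges to them a.s.\ and in $L^1$ as $\eps\to0$.
\end{theorem}

In this setting one may equally use the normalization $\int f\,d\mu=\int g\,d\nu$ of \cite{NW22}, because the constants relating the two normalizations converge whenever the potentials do. Thus Theorem~\ref{thm:3} contains \cite[Theorem~1.1]{NW22}. The domination and the a.s.\ convergence of the whole family appear to be new even for continuous costs on noncompact spaces.

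The closest earlier results for discontinuous costs give weak convergence. Brizzi, De~Pascale and Kausamo \cite{BDK} treat lower semicontinuous costs with bounded marginal averages. They obtain weak$^*$ cluster points in $L^\infty$, which solve \eqref{eq:dual}, and they introduce a regularized cost through essential infima over balls. Brannan and Gerolin \cite[Theorems~1.5, 1.6]{BG} treat Borel costs in $L^1(P)$. They prove weak compactness in $L^1$, that weak cluster points solve \eqref{eq:dual}, and that $I_\eps$ tends to the value of \eqref{eq:dual}. Theorem~\ref{thm:3} makes the compactness strong, and Theorems~\ref{thm:1} and~\ref{thm:2} dispense with integrability. Theorem~\ref{thm:2}(b) also gives a literal form to the conjecture, at the end of \cite[Section~5]{NW22}, that the limit is an upper envelope of the Monge--Kantorovich problem.

The envelope \eqref{eq:envelope} differs from the regularization in \cite{BDK} by using all measurable rectangles instead of balls. It is an almost-everywhere analogue of the rectified cost of Beiglb\"ock and Pratelli \cite{BP}. The device of treating countable unions of rectangles as open sets comes from \cite{EKS}; see also \cite{VZP}.

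Our proofs make no use of equicontinuity. Compactness comes from a Young measure argument: the upper edge of the Young measure is dual feasible, and approximate complementary slackness leaves no room below it. Almost sure convergence comes from a maximal inequality across the values of $\eps$ (Proposition~\ref{pr:max}), which rests on the lattice structure of the dual problem, in the spirit of \cite{Topkis}.

Section~\ref{se:aux} contains the auxiliary results and Section~\ref{se:proof} the proofs of the three theorems. In Section~\ref{se:LDP} we deduce that a large deviations principle forces the potentials to converge, as conjectured in \cite[Section~4]{NW22}. Section~\ref{se:ex} shows that subsequences are unavoidable in Theorem~\ref{thm:1}, and that no moment condition of sublinear growth can replace the hypotheses of Theorems~\ref{thm:2} and~\ref{thm:3}. Section~\ref{se:multi} treats varying costs and several marginals.

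\section{Auxiliary Results}\label{se:aux}

We assume (H1) and (H2) until Section~\ref{se:multi}. The density in \eqref{eq:density} has $P$-integral one, and therefore
\begin{equation}\label{eq:tails}
 P(f_\eps\oplus g_\eps>c+t)\le e^{-t/\eps},\qquad \pi_\eps(f_\eps\oplus g_\eps<c-t)\le e^{-t/\eps},\qquad t\ge0.
\end{equation}
The first lemma is a well-known truncation argument; see \cite{BS}.

\begin{lemma}\label{le:trunc}
Let $u,v$ be real Borel functions. The integral $\int u\oplus v\,d\pi\in[-\infty,\infty]$ has the same value for all $\pi\in\Pi(\mu,\nu)$ under which $(u\oplus v)^+$ or $(u\oplus v)^-$ is integrable.
\end{lemma}

\begin{proof}
Let $u^M,v^M$ be the truncations to $[-M,M]$. Then $u^M\oplus v^M$ lies between $0$ and $u\oplus v$, and converges pointwise to $u\oplus v$. Hence the integral equals $\lim_M(\int u^M d\mu+\int v^M d\nu)$.
\end{proof}

We shall also use the following fact. If uniformly bounded functions $u_n,v_n$ converge weakly in $L^2(\mu)$ and $L^2(\nu)$ to $u,v$, then
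\begin{equation}\label{eq:tensor}
 \int u_n(x)v_n(y)\,w\,dP\to\int u(x)v(y)\,w\,dP\qquad\text{for all }w\in L^1(P).
\end{equation}
This is clear if $w$ is the indicator of a rectangle, and such indicators span a dense subspace. The same holds for any finite number of factors.

\begin{lemma}\label{le:tight}
Let $(\eps_n)$ be bounded, let $c_n\ge0$ be costs with $c_n\to c$ $P$-a.e., and let $(f_n,g_n)$ be normalized Schr\"odinger potentials for $(c_n,\eps_n)$, with couplings $\pi_n$. Then $(f_n)$ and $(g_n)$ are bounded in probability.
\end{lemma}

\begin{proof}
We have $\gamma\ll P$, $c<\infty$ $\gamma$-a.s., and $c_n\ge0$. Thus \eqref{eq:tails} implies
\begin{equation}\label{eq:twosided}
 \sup_n\gamma(f_n\oplus g_n>t)\to0,\qquad \sup_n\pi_n(f_n\oplus g_n<-t)\to0\qquad\text{as }t\to\infty.
\end{equation}
By \eqref{eq:twosided}, it suffices to show that $(f_n)$ is bounded in probability. If it is not, then along a subsequence $\mu(|f_n|\ge t_n)\ge\alpha$ for some $\alpha>0$ and $t_n\to\infty$. Let $u_n(x)$ and $v_n(y)$ be the truncations of $f_n(x)/t_n$ and $-g_n(y)/t_n$ to $[-1,1]$. By \eqref{eq:twosided},
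\[
 \int(u_n-v_n)^+\,d\gamma\to0,\qquad\int(v_n-u_n)^+\,d\pi_n\to0.
\]
Since $\gamma$ and $\pi_n$ have the same marginals,
\[
 \int|u_n-v_n|\,d\gamma=2\int(u_n-v_n)^+\,d\gamma+\int(v_n-u_n)\,d\pi_n\to0.
\]
Pass to a subsequence with weak $L^2$ limits $u$ and $v$. Using \eqref{eq:tensor} with $w=d\gamma/dP$,
\[
 \int(u_n-v_n)^2\,d\gamma=\|u_n-u\|_{L^2(\mu)}^2+\|v_n-v\|_{L^2(\nu)}^2+\int(u-v)^2\,d\gamma+o(1).
\]
Hence $u_n\to u$ strongly and $u(x)=v(y)$ $\gamma$-a.s., so that $u$ is constant by (H1) and (H2). The normalization implies $\mu(f_n\le1)\ge1/3$ and $\mu(f_n\ge-1)\ge1/3$, so this constant is zero. That contradicts $\mu(|u_n|=1)\ge\alpha$.
\end{proof}

The theory for fixed $\eps$ is not our subject, but we need the following version of it. Stability results of this kind for continuous costs can be found in \cite{NW23}.

\begin{lemma}\label{le:fixed}
For every $\eps>0$ there is an a.s.\ unique normalized pair of Schr\"odinger potentials. If $\eps_n\to\eps$ in the setting of Lemma~\ref{le:tight}, then $(f_n,g_n)\to(f_\eps,g_\eps)$ in probability.
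\end{lemma}

\begin{proof}
Let $(f,g)$ and $(f',g')$ be two normalized pairs, with densities $p$ and $p'$. The bounded function $\varphi=\arctan(f-f')\oplus\arctan(g-g')$ has the same sign as $p-p'$ on $E$, and $p=p'=0$ off $E$. As $\int\varphi\,(p-p')\,dP=0$, we get $f\oplus g=f'\oplus g'$ a.e.\ on $E$. Now (H1), (H2) and the normalization give uniqueness.

Next, let $\eps_n\to\eps$ and put $F_n=e^{f_n/\eps_n}$, $G_n=e^{g_n/\eps_n}$, $k_n=e^{-c_n/\eps_n}$. By Lemma~\ref{le:tight}, $F_n$, $G_n$ and their reciprocals are bounded in probability. Define
\[
 w_n^M(x)=\int k_n(x,y)\,G_n(y)\1_{\{G_n(y)\le M\}}\,\nu(dy).
\]
For fixed $M$, this sequence is relatively compact in $L^2(\mu)$, because $k_n\to e^{-c/\eps}$ in $L^2(P)$ and Hilbert--Schmidt operators are compact. The function $1-F_nw_n^M$ is nonnegative with integral $\nu(G_n>M)$. Hence $1/F_n-w_n^M\to0$ in probability as $M\to\infty$, uniformly in $n$, and $(1/F_n)$ is relatively compact in probability. The same applies to $(1/G_n)$. Along a subsequence, $(f_n,g_n)$ therefore converges a.s.\ to a real-valued normalized pair $(f,g)$. The densities $p_n=F_nG_nk_n$ are uniformly integrable, since
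\[
 \int_{\{p_n>M^2\}}p_n\,dP\le\mu(F_n>M)+\nu(G_n>M).
\]
Their limit is thus the density of a coupling, so $(f,g)$ are potentials for $(c,\eps)$. By uniqueness, the whole sequence converges. Potentials exist for bounded Borel costs \cite[Theorem~4.2]{Nutz}, and the choice $c_n=c\wedge n$ now gives existence for $c$.
\end{proof}

Lemma~\ref{le:fixed} and Fatou's lemma in \eqref{eq:schr} show that $\eps\mapsto f_\eps(x)$ is upper semicontinuous for every $x$. Consequently,
\begin{equation}\label{eq:sep}
 \inf_{\eps\in T}f_\eps(x)=\inf_{\eps\in T'}f_\eps(x)\qquad\text{for all }x,\text{ if $T'$ is dense in $T\subset(0,\infty)$},
\end{equation}
and likewise for $g_\eps$.

The next lemma is the source of strong compactness. In view of Section~\ref{se:multi}, we state it for $N$ probability spaces $(\X_i,\mu_i)$ with product measure $P$ and a measurable cost $c$ with values in $[0,\infty]$. We write $\oplus f=\sum_if^i(x_i)$.

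\begin{lemma}\label{le:key}
For $i=1,\dots,N$, let $(f_n^i)_n$ be real functions on $\X_i$ that are bounded in $\mu_i$-probability. Suppose that there are couplings $\pi_n\ll P$ of $\mu_1,\dots,\mu_N$ such that
\begin{equation}\label{eq:AB}
 P(\oplus f_n>c+t)\to0\qquad\text{and}\qquad\pi_n(\oplus f_n<c-t)\to0\qquad\text{for all }t>0.
\end{equation}
Then, along a subsequence, each $f_n^i$ converges in probability to a real function $f^i$.
\end{lemma}

\begin{proof}
Pass to a subsequence along which $\1_{\{f_n^i>r\}}$ converges weakly in $L^2(\mu_i)$, to a function $p^i_r$ with values in $[0,1]$, for all $i$ and all $r\in\Q$. Define
\[
 f^i(x_i):=\sup\{r\in\Q:\ p^i_r(x_i)>0\}.
\]
We have $\mu_i(f^i\ge r)\ge\int p^i_r\,d\mu_i=\lim_n\mu_i(f_n^i>r)$, which tends to $1$ as $r\to-\infty$. Thus $f^i>-\infty$ a.s.

For rationals $r_1,\dots,r_N$ and $t>0$, let $D=\{c<\sum_ir_i-t\}$. By \eqref{eq:tensor} and \eqref{eq:AB},
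\[
 \int_D\prod_ip^i_{r_i}\,dP=\lim_n\int_D\prod_i\1_{\{f_n^i>r_i\}}\,dP\le\lim_nP(\oplus f_n>c+t)=0.
\]
So $\sum_ir_i\le c$ a.e.\ on the set where all $p^i_{r_i}$ are positive. Taking suprema, we obtain $\oplus f\le c$ $P$-a.e., and hence $\pi_n$-a.s.\ for each $n$. In particular, $\mu_i(f^i=\infty)\le\pi_n(c=\infty)\to0$ by \eqref{eq:AB}, so $f^i$ is a.s.\ finite.

For $r\in\Q$ we have $\mu_i(f^i<r<f_n^i)\to\int_{\{f^i<r\}}p^i_r\,d\mu_i=0$. For any $M,t>0$, the set $\{|f^i|\le M,\ f_n^i>f^i+t\}$ is covered by sets of this form, with $r$ in a finite set independent of $n$. Therefore $(f_n^i-f^i)^+\to0$ in $\mu_i$-probability. Finally,
\[
 f^i-f_n^i\le(c-\oplus f_n)+\sum_{j\ne i}(f_n^j-f^j)\qquad\pi_n\text{-a.s.}
\]
The positive part of the right-hand side tends to zero in $\pi_n$-probability, and the $i$-th marginal of $\pi_n$ is $\mu_i$. Hence $(f^i-f_n^i)^+\to0$ in $\mu_i$-probability as well.
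\end{proof}

We return to two marginals and collect the properties of the envelope.

\begin{lemma}\label{le:envelope}
The envelope $\hat c$ exists, is unique q.e., and satisfies $\hat c\le c$ $P$-a.e. Moreover:
\begin{itemize}
\item[(i)] For real Borel $u,v$, we have $u\oplus v\le c$ $P$-a.e.\ if and only if $u\oplus v\le\hat c$ q.e.
\item[(ii)] If $c$ is continuous, then $\hat c=c$ q.e.
\item[(iii)] If $(f,g)$ and $(f',g')$ are Kantorovich potentials and $f\oplus g=\hat c$ $\pi$-a.s.\ for a coupling~$\pi$, then also $f'\oplus g'=\hat c$ $\pi$-a.s.
\end{itemize}
\end{lemma}

\begin{proof}
For each $r\in\Q_+$, choose a countable set of pairs $(A,B)$ that is dense among those admissible in \eqref{eq:envelope}, in the separable space $L^1(\mu)\times L^1(\nu)$. For $r=0$, include $(\X,\Y)$. Let $\hat c$ be the supremum of the resulting functions $r\1_{A\times B}$; then $\hat c\le c$ a.e. Given any admissible $(r,A,B)$, there are chosen pairs with $\1_{A_k}\to\1_A$ and $\1_{B_k}\to\1_B$ a.s. Quasi every point of $A\times B$ then lies in $A_k\times B_k$ for large $k$, so $r\1_{A\times B}\le\hat c$ q.e. Uniqueness follows from this property.

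(i) If $u\oplus v\le c$ a.e., then $(s+t)\1_{\{u>s\}\times\{v>t\}}$ is admissible for all rationals with $s+t\ge0$. Hence $u\oplus v\le\hat c$ q.e. The converse follows from $\hat c\le c$ a.e.

(ii) A continuous $c$ is the supremum of countably many functions $r\1_{A\times B}$ with $A,B$ open, so $c\le\hat c$ q.e. Conversely, if $r\1_{A\times B}\le c$ a.e., then $c\ge r$ on $\spt(\mu|_A)\times\spt(\nu|_B)$, and this set contains quasi every point of $A\times B$.

(iii) The function $(f'-f)\oplus(g'-g)$ is nonpositive $\pi$-a.s., and nonnegative under the coupling belonging to $(f',g')$. By Lemma~\ref{le:trunc}, it vanishes $\pi$-a.s.
\end{proof}

\section{Proof of the Main Results}\label{se:proof}

Given a sequence $(\eps_n)$, we abbreviate $f_{\eps_n},g_{\eps_n},\pi_{\eps_n}$ to $f_n,g_n,\pi_n$.

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Part (a) follows from Lemmas~\ref{le:tight} and~\ref{le:key}, since \eqref{eq:tails} implies \eqref{eq:AB}.

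For (b), let $(f_n,g_n)\to(f,g)$ in probability. The limit is normalized. By \eqref{eq:tails} and Lemma~\ref{le:envelope}(i), we have $f\oplus g\le\hat c$ q.e. As $\pi_n$ has fixed marginals, \eqref{eq:tails} also gives
\begin{equation}\label{eq:slack}
 \pi_n(c>f\oplus g+t)\to0\qquad\text{for all }t>0.
\end{equation}
Pass to a subsequence with $\pi_n\to\pi$ weakly. Then $\pi_n(A\times B)\to\pi(A\times B)$ for all Borel sets $A,B$, as one sees by approximating $\1_A$ and $\1_B$ in $L^1$ by continuous functions with values in $[0,1]$. Hence $\pi(U)\le\liminf_n\pi_n(U)$ whenever $U$ is a countable union of Borel rectangles.

The set $U=\{\hat c>f\oplus g+t\}$ is of this type. Indeed, it is the union of the sets $(A\cap\{f<s\})\times(B\cap\{g<s'\})$, where $(r,A,B)$ runs through the countable family defining $\hat c$ and $s,s'$ are rationals with $s+s'+t<r$. Since $\hat c\le c$ $\pi_n$-a.s., \eqref{eq:slack} yields $\pi(U)=0$. Thus $f\oplus g=\hat c$ $\pi$-a.s., and $(f,g)$ are Kantorovich potentials.

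By (a) and this argument, every weak cluster point of $(\pi_\eps)$ is complementary to some pair of Kantorovich potentials. By Lemma~\ref{le:envelope}(iii), it is complementary to all of them.
\end{proof}

We record one more property of a limit $(f,g)$. The Borel function
\[
 g^c(x):=\essinf_{y}\,[c(x,y)-g(y)],
\]
with the essential infimum taken under $\nu$, satisfies $g^c\oplus g\le c$ $P$-a.e. So $\mu(g^c>f+t)\le\pi_n(c>f\oplus g+t)$, and \eqref{eq:slack} gives
\begin{equation}\label{eq:conj}
 g^c\le f\quad\mu\text{-a.s.}
\end{equation}

We turn to the case $I_1<\infty$. Then $I_\eps$ is finite for all $\eps$, and it decreases to a limit $I_{0+}\ge0$ as $\eps\downarrow0$. The following verification is standard; cf.\ \cite{Nutz}.

\begin{lemma}\label{le:value}
If $I_1<\infty$, then $\pi_\eps$ attains $I_\eps$ and $\int f_\eps\oplus g_\eps\,d\pi_\eps=I_\eps$.
\end{lemma}

\begin{proof}
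Let $p=d\pi_\eps/dP$. Then $f_\eps\oplus g_\eps=c+\eps\log p$ $\pi_\eps$-a.s., and $(\log p)^-\in L^1(\pi_\eps)$. Hence
\begin{equation}\label{eq:value}
 \int f_\eps\oplus g_\eps\,d\pi_\eps=\int c\,d\pi_\eps+\eps H(\pi_\eps|P)\ge I_\eps.
\end{equation}
If $d\pi=q\,dP$ is a coupling with finite cost and entropy, then $f_\eps\oplus g_\eps\le c+\eps\log q+\eps(p/q-1)$ $\pi$-a.s. By Lemma~\ref{le:trunc}, the left-hand side of \eqref{eq:value} is at most $\int c\,d\pi+\eps H(\pi|P)$.
\end{proof}

The next estimate is the maximal inequality announced in the Introduction. Its bound does not depend on the size of $T$.

\begin{proposition}\label{pr:max}
Let $I_1<\infty$ and $\eta>0$. For every nonempty finite set $T\subset(0,\eta]$,
\begin{equation}\label{eq:max}
 \int\Big|\max_{\eps\in T}(f_\eta-f_\eps)(x)-\max_{\eps\in T}(g_\eps-g_\eta)(y)\Big|\,\pi_\eta(dx,dy)\le I_\eta-I_{0+}+\eta.
\end{equation}
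\end{proposition}

\begin{proof}
The function $\chi_\eps(h)=\eps(e^{h/\eps}-1)-h$ is convex, has its minimum $0$ at $h=0$, and satisfies $|h|\le\chi_\eps(h)+\eps$. For real Borel $u,v$, define
\[
 \Delta_\eps(u,v):=\int\chi_\eps(h_\eps)\,d\pi_\eps\in[0,\infty],\qquad h_\eps:=(u-f_\eps)\oplus(v-g_\eps).
\]
For integrable functions this is the suboptimality of $(u,v)$ in the entropic dual problem.

\textit{Step 1.} For real numbers $a,b$, the number $(a\wedge0)+(b\vee0)$ lies between $0$ and $a+b$. Taking $a=u(x)-f_\eps(x)$ and $b=v(y)-g_\eps(y)$, we obtain
\begin{equation}\label{eq:lattice}
 \Delta_\eps(u\wedge f_\eps,v\vee g_\eps)\le\Delta_\eps(u,v).
\end{equation}

\textit{Step 2.} We claim that
\begin{equation}\label{eq:mono}
 \Delta_\eps(u,v)\le\Delta_\delta(u,v)+I_\eps-I_\delta\qquad\text{for }\delta\le\eps.
\end{equation}
We may assume $\Delta_\delta(u,v)<\infty$. Then $h_\delta$ and $e^{h_\delta/\delta}$ are $\pi_\delta$-integrable. Put
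\[
 \Psi_\eps:=\int\eps\big(e^{(u\oplus v-c)/\eps}-1\big)\,dP=\int\eps\big(e^{h_\eps/\eps}-1\big)\,d\pi_\eps .
\]
By Lemma~\ref{le:value}, $L:=\int u\oplus v\,d\pi_\delta$ is finite and $\Delta_\delta(u,v)=\Psi_\delta+I_\delta-L$. For each $s\in[-\infty,\infty)$, the function $\eps\mapsto\eps(e^{s/\eps}-1)$ is nonincreasing, so $\Psi_\eps\le\Psi_\delta<\infty$. It follows that $h_\eps^+$, and then $(u\oplus v)^+$, is $\pi_\eps$-integrable. Lemma~\ref{le:trunc} gives $\int u\oplus v\,d\pi_\eps=L$. Hence $\Delta_\eps(u,v)=\Psi_\eps+I_\eps-L$, and \eqref{eq:mono} follows.

\textit{Step 3.} Write $T=\{\eps_1>\dots>\eps_m\}$ and $w_k=(\min_{j\ge k}f_{\eps_j},\max_{j\ge k}g_{\eps_j})$. Then $\Delta_{\eps_m}(w_m)=0$. By \eqref{eq:lattice} and \eqref{eq:mono},
\[
 \Delta_{\eps_k}(w_k)\le\Delta_{\eps_k}(w_{k+1})\le\Delta_{\eps_{k+1}}(w_{k+1})+I_{\eps_k}-I_{\eps_{k+1}}.
\]
The errors telescope, and one more use of \eqref{eq:mono} gives $\Delta_\eta(w_1)\le I_\eta-I_{\eps_m}\le I_\eta-I_{0+}$. The integrand in \eqref{eq:max} is $|h_\eta|$ for the pair $w_1$, and $|h_\eta|\le\chi_\eta(h_\eta)+\eta$.
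\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
\textit{Step 1: Upper bound in} (a). All limits are taken in $T$. Fix $x$ and a real number $a>g^c(x)$, so that $\beta:=\nu(c(x,\cdot)-g<a)>0$. For small $\eps$ we have $\nu(c(x,\cdot)-g_\eps<a)\ge\beta/2$, and then $f_\eps(x)\le a-\eps\log(\beta/2)$ by \eqref{eq:schr}. With \eqref{eq:conj} and symmetry, this shows that
\begin{equation}\label{eq:limsup}
 \limsup_{\eps\to0}f_\eps\le f\quad\mu\text{-a.s.},\qquad\limsup_{\eps\to0}g_\eps\le g\quad\nu\text{-a.s.}
\end{equation}

\textit{Step 2: Lower bound in} (a). Let $T'$ be countable and dense in $T$. For $\eta\in T$, put
\[
 U_\eta=\sup_{\eps\in T',\,\eps<\eta}(f_\eta-f_\eps),\qquad V_\eta=\sup_{\eps\in T',\,\eps<\eta}(g_\eps-g_\eta).
\]
Apply \eqref{eq:max} and Markov's inequality to finite sets increasing to $T'\cap(0,\eta)$. This gives
\[
 \mu(U_\eta>2t)\le\nu(V_\eta>t)+\frac{I_\eta-I_{0+}+\eta}{t},\qquad t>0.
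\]
By \eqref{eq:limsup} and $g_\eta\to g$, the right-hand side tends to zero as $\eta\to0$. Thus $U_\eta^+\to0$ in probability. By \eqref{eq:sep}, $f_\eta-U_\eta$ is a.s.\ equal to $\inf_{\eps\in T,\,\eps<\eta}f_\eps$, which increases to $\liminf_{\eps\to0}f_\eps$. Therefore $\liminf_{\eps\to0}f_\eps\ge f$ a.s. The argument for $g_\eps$ is symmetric.

\textit{Step 3: Proof of} (b). Let $\pi$ be a weak cluster point, and let $(f,g)$ be an a.s.\ limit of potentials along some $\eps_n\to0$. By \eqref{eq:max} for $T=\{\eps_n\}$ and Fatou's lemma,
\[
 \int|f\oplus g-f_\eta\oplus g_\eta|\,d\pi_\eta\le I_\eta-I_{0+}+\eta.
\]
By Lemmas~\ref{le:value} and~\ref{le:trunc}, $\int f\oplus g\,d\pi_\eta$ is finite and independent of $\eta$. Letting $\eta\to0$ shows that it equals $I_{0+}$. Since $f\oplus g=\hat c\ge0$ $\pi$-a.s., Lemma~\ref{le:trunc} yields $\int\hat c\,d\pi=I_{0+}$. For any coupling $\pi'$ with $\int\hat c\,d\pi'<\infty$, it also yields $I_{0+}=\int f\oplus g\,d\pi'\le\int\hat c\,d\pi'$. So $\pi$ is optimal and $\OT(\hat c)=I_{0+}$.

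Finally, if $c'=c$ a.e., then $\OT(c')\le\int c\,d\pi_\eps\le I_\eps$ for all $\eps$, so $\OT(c')\le\OT(\hat c)$. Equality holds for $c'=c\vee\hat c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
By \eqref{eq:int}, there is a set $B$ with $\beta:=\nu(B)>0$ and $\int_{\X\times B}c\,dP<\infty$. By Lemma~\ref{le:tight}, there is $M$ with $\nu(g_\eps<-M)\le\beta/2$ for all $\eps\le1$. Restricting the integral in \eqref{eq:schr} to $B\cap\{g_\eps\ge-M\}$ and using Jensen's inequality, we find
\begin{equation}\label{eq:jensen}
 f_\eps(x)\le M+\log\frac2\beta+\frac2\beta\int_Bc(x,y)\,\nu(dy)=:F_0(x),\qquad F_0\in L^1(\mu).
\end{equation}
In the same way, $g_\eps\le G_0\in L^1(\nu)$. The equality in \eqref{eq:value} holds without assuming $I_1<\infty$. It now shows that $I_1<\infty$ and that $f_1,g_1$ are integrable. By \eqref{eq:max} with $\eta=1$,
\[
 \int\max_{\eps\in T}(f_1-f_\eps)\,d\mu\le\int(G_0-g_1)\,d\nu+I_1+1
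\]
for every finite $T\subset(0,1]$. Let $T$ increase to $\Q\cap(0,1]$. Monotone convergence and \eqref{eq:sep} show that $\inf_{\eps\le1}f_\eps\in L^1(\mu)$, and likewise for $g_\eps$. This proves the domination. The convergence statements follow from Theorems~\ref{thm:1} and~\ref{thm:2}.

Let $(f,g)$ be Kantorovich potentials, with $f\oplus g=\hat c$ $\pi$-a.s. Averaging $f\oplus g\le c$ over a non-null subset of $B$ on which $g$ is bounded shows that $f^+\in L^1(\mu)$. Similarly, $g^+\in L^1(\nu)$. As $\int f\oplus g\,d\pi\ge0$, both functions are integrable. If $(u,v)$ is admissible in \eqref{eq:dual}, then Lemma~\ref{le:envelope}(i) gives
\[
 \int u\,d\mu+\int v\,d\nu\le\int\hat c\,d\pi=\int f\,d\mu+\int g\,d\nu,
\]
with equality if and only if $u\oplus v=\hat c$ $\pi$-a.s. Since Kantorovich potentials exist by Theorem~\ref{thm:1}, they coincide with the normalized maximizers.
\end{proof}

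\section{Relation to a Large Deviations Principle}\label{se:LDP}

Bounds of large deviations type for $(\pi_\eps)$ were established in \cite{BGN}. For compact spaces, \cite[Section~4]{NW22} shows that such bounds force the potentials to converge, and conjectures that this remains true more generally. It holds on all Polish spaces, in the following form.

\begin{proposition}\label{pr:LDP}
Let $c$ be continuous and real-valued, and let $\eps_n\to0$. Suppose that a Borel function $J:\X\times\Y\to[0,\infty]$ satisfies
\[
 \limsup_n\eps_n\log\pi_n(C)\le-\inf_CJ,\qquad\liminf_n\eps_n\log\pi_n(U)\ge-\inf_UJ
\]
for all compact sets $C$ and all relatively open sets $U\subset\spt\mu\times\spt\nu$. Then $(f_n,g_n)$ converges in probability to Kantorovich potentials $(f,g)$, and $J=c-f\oplus g$ $P$-a.e.
\end{proposition}

\begin{proof}
A normalized pair is determined by its sum. By Theorem~\ref{thm:1}, it thus suffices to show that $J=c-f\oplus g$ a.e.\ whenever $(f_n,g_n)\to(f,g)$ a.s.\ along a subsequence.

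Suppose that $\{c-f\oplus g<a,\ J>b\}$ has positive measure for some $a<b$. It then contains a compact set $C$ with $P(C)>0$. We have
\[
 \pi_n(C)\ge e^{-a/\eps_n}P\big(C\cap\{c-f_n\oplus g_n<a\}\big),
\]
and the last probability tends to $P(C)$. This contradicts the upper bound. Thus $J\le c-f\oplus g$ a.e.

For the converse, let $\delta>0$ and take $x_0\in\spt\mu$ with $g^c(x_0)\le f(x_0)$; see \eqref{eq:conj}. By Egorov's theorem, the set $\{y:c(x_0,y)-g(y)<f(x_0)+\delta\}$ contains a compact set $B$ with $\nu(B)>0$ on which $g_n\to g$ uniformly. Choose a neighborhood $V$ of $x_0$ with $c(x,y)\le c(x_0,y)+\delta$ on $V\times B$. Then \eqref{eq:schr} gives $f_n\le f(x_0)+3\delta$ on $V$ for large $n$. In the same way, $\nu$-a.e.\ $y_0$ has a neighborhood $W$ with $g_n\le g(y_0)+3\delta$ on $W$ for large $n$. After shrinking $V$ and $W$, also $c\ge c(x_0,y_0)-\delta$ on $V\times W$. The lower bound now yields
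\[
 -J(x_0,y_0)\le\liminf_n\eps_n\log\pi_n(V\times W)\le f(x_0)+g(y_0)-c(x_0,y_0)+7\delta.\qedhere
\]
\end{proof}

\section{Counterexamples}\label{se:ex}

On finite spaces, the potentials converge even if the Kantorovich potentials are not unique \cite{CSM}. The first example shows that in general nothing can be added to the description of the cluster points in Theorem~\ref{thm:1}. It uses a separation of scales, as does the example of nonconvergent plans in \cite{Gw}.

\begin{example}\label{ex:all}
Let $\mu=\nu$ be uniform on $[0,1]$, and let $\mathcal L$ be the set of $1$-Lipschitz functions $u$ with $\int\arctan u\,d\mu=0$. We construct a continuous cost whose Kantorovich potentials are the pairs $(u,-u)$, $u\in\mathcal L$, and for which \emph{all} of them are cluster points.

Let $(u_k)\subset\mathcal L$ have every element of $\mathcal L$ as a subsequential uniform limit. Put
\[
 b_k(x,y)=\max\big\{a_k+u_k(x)-u_k(y),\ a_k/2+|x-y|\big\}+L_k|x-y|^2,
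\]
and let $c_k=\min_{j\le k}b_j$ and $c=\inf_kb_k$. The positive constants are chosen below, with $L_k\uparrow\infty$, $a_k\le a_{k-1}/2$ and $a_kL_k\le1/k$. The cost $c$ is continuous: off the diagonal the infimum is locally a finite minimum, and on the diagonal we use $0\le c\le b_k$ and $b_k(x,x)=a_k\to0$.

We shall use a chaining fact. If $h(x)-h(y)\le w(|x-y|)$ for a.e.\ $(x,y)$ with $|x-y|\le r$, then subdividing the segment from $x$ to $y$ gives
\begin{equation}\label{eq:chain}
 h(x)-h(y)\le m\,w(|x-y|/m)\qquad\text{a.e., for every integer }m\ge1/r.
\end{equation}

Since $c\ge|x-y|$ and $c(x,x)=0$, each $(u,-u)$ with $u\in\mathcal L$ is a Kantorovich pair, complementary to the diagonal coupling. By Lemma~\ref{le:envelope}(iii), any Kantorovich pair is of the form $(f,-f)$. It satisfies $f(x)-f(y)\le a_k+|x-y|+L_k|x-y|^2$ a.e. Using \eqref{eq:chain} with $m=\lceil\sqrt{L_k/a_k}\rceil$ and letting $k\to\infty$, we see that $f$ has a version in $\mathcal L$.

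Next, $c_k(x,y)\ge a_k+u_k(x)-u_k(y)$, and the difference is at most $L_k|x-y|^2$ when $|x-y|\le a_k/4$. Hence $(u_k,a_k-u_k)$ is a Kantorovich pair for $c_k$, again complementary to the diagonal coupling. If $(f,g)$ is another one, then $g=a_k-f$, and \eqref{eq:chain} for $h=f-u_k$ and $m\to\infty$ gives $f=u_k$. By Theorem~\ref{thm:1}, the first Schr\"odinger potential for $c_k$ converges to $u_k$ as $\eps\to0$.

We now fix the constants, starting from $a_1=L_1=1$. Let $d$ metrize convergence in $\mu$-probability. Given $c_k$, choose $\eps_k\le1/k$ such that its first potential at $\eps_k$ is within $1/k$ of $u_k$. By Lemma~\ref{le:fixed}, there is $\theta_k>0$ such that the same holds, with $2/k$, for every bounded cost $c'\ge0$ with $P(c'\ne c_k)\le\theta_k$. Choose $L_{k+1}\ge L_k+1$ with $P(L_{k+1}|x-y|^2<\sup c_1)\le\theta_k$, and then choose $a_{k+1}$. Regardless of the later choices, $P(c\ne c_k)\le\theta_k$. Thus $d(f_{\eps_k},u_k)\le2/k$ for all $k$, and Theorem~\ref{thm:1} shows that every $(u,-u)$ with $u\in\mathcal L$ is a cluster point.
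\end{example}

The second example separates the three theorems, even for continuous costs.

\begin{example}\label{ex:moment}
Let $\Phi:\R_+\to\R_+$ be nondecreasing with $\Phi(t)/t\to0$ as $t\to\infty$. We construct a continuous real-valued cost with $\int\Phi(c)\,dP<\infty$ whose only Kantorovich pair is $(0,0)$, such that $f_\eps$ does not converge a.s.\ and $g_\eps$ does not converge in $L^1$. By Theorem~\ref{thm:2}, necessarily $I_1=\infty$. The second half of \eqref{eq:int} will hold.

Let $K$ be the group $\{0,1\}^{\N}$ with Haar probability $\lambda$. Choose powers of two $M_m\ge2$ with $\sum_{m\ge1}(1+\Phi(M_m))/M_m<1/2$. Put $q_m=2/M_m$ and $q_0=1-\sum_{m\ge1}q_m$. Let $\X=K\times K$ with $\mu=\lambda\otimes\lambda$, and $\Y=\{0,1,\dots\}\times K$ with $\nu=q\otimes\lambda$. We write $x=(\xi,s)$ and $y=(m,t)$, and set $c=0$ for $m=0$.

Fix $m\ge1$ and let $M=M_m$. Partition $K$ into cylinders $A_1,\dots,A_M$ of measure $1/M$, and put
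\[
 a_k=M-k+1-\1_{A_k}\quad(1\le k\le M),\qquad a_{M+1}=0,
\]
so that $M\ge a_1\ge\dots\ge a_{M+1}$. Starting from $U_1=K$, choose for $k=1,\dots,M$ a number $\eps_{m,k}>0$ and then a cylinder $U_{k+1}\subset U_k$ containing $0$, with
\[
 \eps_{m,k}\log\frac{2M}{\lambda(U_k)}\le\frac1m,\qquad\lambda(U_{k+1})\le\min\big\{\lambda(U_k)/2,\ e^{-M/\eps_{m,k}}\big\}.
\]
Let $D_k=U_k\setminus U_{k+1}$ and $D_{M+1}=U_{M+1}$. Define $c(x,y)=a_k(\xi)$ if $s-t\in D_k$. This cost is locally constant, and $\int\Phi(c)\,dP\le\Phi(0)+\sum_{m\ge1}q_m\Phi(M_m)<\infty$.

Draw $x$ and $m$ independently. Let $t=s$ if $m\ge1$, and draw $t$ independently if $m=0$. The resulting coupling has zero cost and dominates a multiple of $P$ on $\{m=0\}$. By Lemma~\ref{le:envelope}(iii), $(0,0)$ is the only Kantorovich pair. Hence $f_\eps,g_\eps\to0$ in probability.

The problem is invariant under simultaneous translation of $s$ and $t$. By uniqueness, $f_\eps$ depends only on $\xi$ and $g_\eps$ only on $m$. The term $m=0$ in \eqref{eq:schr} gives
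\[
 f_\eps\le\delta_\eps:=-g_\eps(0)-\eps\log q_0,\qquad\text{and }\delta_\eps\to0\text{ as }\eps\to0.
\]
Now let $\eps=\eps_{m,k}$. The $(\xi,m)$-marginal of $\pi_\eps$ has density $e^{(f_\eps(\xi)+g_\eps(m)-\bar a(\xi))/\eps}$ with respect to $\lambda\otimes q$, where $e^{-\bar a/\eps}=\sum_l\lambda(D_l)e^{-a_l/\eps}$. This sum lies between $\frac12\lambda(U_k)e^{-a_k/\eps}$ and $2e^{-a_k/\eps}$, so $|\bar a-a_k|\le1/m$. As $q_m=2\lambda(A_k)$, at least half of the mass sent to $m$ comes from $\xi\notin A_k$. Therefore
\[
 \tfrac12\le e^{(\delta_\eps+g_\eps(m)-(M-k+1)+1/m)/\eps},\qquad\text{whence}\qquad g_\eps(m)\ge M-k+1-\delta_\eps-2/m.
\]
The term $m$ in \eqref{eq:schr} then gives
\[
 f_\eps\le\bar a-g_\eps(m)-\eps\log q_m\le-1+\delta_\eps+4/m\qquad\text{on }A_k.
\]
For each $m$ the sets $A_k$ cover $K$, and $\eps_{m,k}\le1/m$. So $\liminf f_\eps\le-1$ a.s.\ along the null sequence formed by all the $\eps_{m,k}$. For $k=1$ we also get $\int g_\eps^+\,d\nu\ge q_mg_\eps(m)\ge2-o(1)$, so that no subsequence of $(g_{\eps_{m,1}})$ converges in $L^1$.
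\end{example}

\section{Varying Costs and Multimarginal Transport}\label{se:multi}

Let $(\X_i,\mu_i)$, $i=1,\dots,N$, be arbitrary probability spaces with product measure $P$. Let $c_n,c$ be measurable costs with values in $[0,\infty)$, and let $\eps_n\to0$. We consider real functions $f_n=(f_n^1,\dots,f_n^N)$ such that $d\pi_n=e^{(\oplus f_n-c_n)/\eps_n}\,dP$ is a coupling, normalized by $\int\arctan f_n^i\,d\mu_i=0$ for $i<N$.

We assume that $c_n\to c$ in $P$-probability, and that for all $\delta,t>0$ there is a rectangle $R=A_1\times\dots\times A_N$ with $\mu_i(A_i)\ge1-\delta$ and
\begin{equation}\label{eq:superexp}
 \eps_n\log P\big(R\cap\{c_n<c-t\}\big)\to-\infty.
\end{equation}
These conditions hold if $c_n=c$, and also if the spaces are Polish and $c_n\to c$ uniformly on compact sets. The next theorem therefore extends both generalizations in \cite[Sections~5,~6]{NW22} to measurable costs.

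\begin{theorem}\label{thm:multi}
Along a subsequence, each $f_n^i$ converges in $\mu_i$-probability. If $(c_n)$ is uniformly $P$-integrable, the convergence holds in $L^1(\mu_i)$, and the limit maximizes $\sum_i\int u^i\,d\mu_i$ among integrable $u$ with $\oplus u\le c$ $P$-a.e.
\end{theorem}

\begin{proof}
\textit{Step 1.} The bounds \eqref{eq:tails} hold with $\oplus f_n$ and $c_n$. Hence $(\oplus f_n)^+$ is bounded in $P$-probability, and $\int(\oplus f_n)^-\,d\pi_n\le\eps_n$. For the moment, shift the potentials by constants of sum zero so that $\mu_i(f_n^i>0)\le1/N\le\mu_i(f_n^i\ge0)$ for $i<N$. Then $\pi_n(f_n^i\le0\text{ for all }i<N)\ge1/N$, so $\mu_N(f_n^N\ge-1)\ge1/(2N)$ for large $n$. By independence under $P$,
\[
 (2N)^{1-N}\mu_i(f_n^i>t+N)\le P(\oplus f_n>t)\qquad\text{for all }i,\ t\text{ and large }n.
\]
Thus the positive parts are bounded in probability. So are the negative parts, by the inequality
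\begin{equation}\label{eq:neg}
 (f_n^i)^-\le(\oplus f_n)^-+\sum_{j\ne i}(f_n^j)^+
\end{equation}
read under $\pi_n$. The shifts that restore the original normalization are then bounded, and we undo them.

\textit{Step 2.} The first condition in \eqref{eq:AB} follows from \eqref{eq:tails} and $c_n\to c$. For the second, it suffices to show that $\pi_n(c_n<c-t)\to0$. For any $M$,
\[
 \pi_n(c_n<c-t)\le N\delta+\sum_i\mu_i(f_n^i>M)+e^{NM/\eps_n}P\big(R\cap\{c_n<c-t\}\big),
\]
and the last term vanishes in the limit by \eqref{eq:superexp}. Let $M\to\infty$ and $\delta\to0$. Lemma~\ref{le:key} now gives a subsequential limit $f$, and $\oplus f\le c$ a.e.

\textit{Step 3.} Let $(c_n)$ be uniformly integrable. Jensen's inequality on $\prod_{j\ne i}\{f_n^j\ge-M\}$ gives, as in \eqref{eq:jensen},
\[
 f_n^i\le C+C\int c_n\,d\bigotimes_{j\ne i}\mu_j
\]
with a constant $C$. So the positive parts are uniformly integrable, and by \eqref{eq:neg} the negative parts are too. This gives convergence in $L^1$. If $u$ is integrable and $\oplus u\le c$ a.e., then $\oplus(u-f_n)\le c-\oplus f_n$ $\pi_n$-a.s. The positive part of the left-hand side is uniformly integrable under $(\pi_n)$ and tends to zero in $\pi_n$-probability. Hence $\sum_i\int(u^i-f^i)\,d\mu_i\le0$.
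\end{proof}

The lattice inequality \eqref{eq:lattice} is specific to two marginals, and we do not claim an analogue of Theorem~\ref{thm:2}(a) for $N\ge3$.

\end{document}
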